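# Leptons in the Proton beyond Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged-lepton densities of the proton are known at next-to-leading order (NLO) as integrals over the electromagnetic structure functions. We derive a formula for them that holds at order $\alpha^2$ to all orders in the strong coupling, up to power corrections in the factorization scale. It adds to the NLO integral a perturbative $\overline{\rm MS}$ conversion term. We compute this term in closed form at order $\alpha^2$ (NNLO) and $\alpha^2\alpha_s$ (N³LO in QCD), and show how to include the electromagnetic logarithms that compete with the NNLO term. The result reproduces the two-loop pure-singlet heavy-quark matrix element for all Mellin moments, and passes two tests against a three-loop splitting function.

## 1 Introduction

Leptons in the proton give the LHC access to lepton-quark and lepton-lepton collisions. The best studied application is resonant leptoquark production, for which NLO predictions are available [1, 2]. Such predictions need a parton density function (PDF) for the leptons with a controlled error.

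Manohar, Nason, Salam and Zanderighi expressed the photon PDF through the structure functions $F_2$ and $F_L$ [3], and then carried their result to NNLO using the operator definition of the PDF [4]. Buonocore, Nason, Tramontano and Zanderighi obtained the lepton PDFs at NLO [5], by computing a fictitious scattering process in two ways. They found that missing higher orders dominate the error over most of the $x$ range, and left the NNLO calculation open. To our knowledge their formula is still the most accurate one (see the review [6]). NNLO results exist for an electron target [7–10], where perturbation theory applies at all scales. They do not cover the proton, for which the region of small photon virtuality must be taken from data.

In this paper we compute the missing NNLO term, the N³LO-QCD term that follows it, and a formula that generates all higher QCD orders. We take from Ref. [4] the use of the operator definition, and the separation into a "physical factorization" integral and a conversion term. A new feature of the lepton case is a second ultraviolet divergence, nested inside that of the photon. Its subtraction can be moved under the integral over the structure functions, so that no probe cross section has to be computed at any order.

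The plan is as follows. Sec. 2 contains the derivation. The all-order result is Eq. (2.13), and its first two orders are Eqs. (2.15) and (2.20). In Sec. 3 we test it against known two- and three-loop results. In Sec. 4 we compare the new terms with the NLO error estimate, and in Sec. 5 we conclude. Three appendices give the remaining algebra.

## 2 Details of the calculation

We first fix the accuracy. Let $\mu$ be the factorization scale and $L=\log(\mu^2/\Lambda^2)$, with $\Lambda$ a hadronic scale. As in Ref. [5], we count $\alpha_s\sim1/L$, $\alpha\sim\alpha_s^2$, and quark and gluon densities as being of order one. The lepton PDF then contains the following terms.

| order | terms with $\alpha^2$ | terms with more powers of $\alpha$ |
|---|---|---|
| LO | $\alpha^2L^2$ | none |
| NLO | $\alpha^2L$ | $\alpha^3L^3$ |
| NNLO | $\alpha^2$ | $\alpha^3L^2,\ \alpha^4L^4$ |
| N³LO | $\alpha^2\alpha_s$ | $\alpha^3L,\ \alpha^4L^3,\ \alpha^5L^5$ |

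Secs. 2.1–2.5 deal with the middle column, to all orders. Sec. 2.6 adds the last column through NNLO. Weak interactions are neglected. The symbol $f_\ell$ denotes the density of one lepton flavour and one charge.

We use the same standard premises as Ref. [4]:

- the light-cone operators are multiplicatively renormalizable;
- the structure functions in $D=4-2\epsilon$ dimensions are continuous at $\epsilon=0$;
- at large $Q^2$ they obey leading-twist factorization.

Corrections suppressed by a power of $1/\mu^2$ are dropped. No relation is assumed among the lepton mass $m$, the proton mass $m_p$ and $\Lambda$.

We write $a=\alpha/2\pi$, $a_s=\alpha_s(\mu^2)/2\pi$, $\bar z=1-z$ and so on, and $[\epsilon^k]$ for the coefficient of $\epsilon^k$. Sums over $q$ include quarks and antiquarks, and $i$ runs over coloured partons.

### 2.1 Calculation in terms of structure functions

Let $p$ be the proton momentum, $n$ a light-like vector, and $\Psi$ the lepton field with its Wilson line along $n$. The bare density is [11]

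$$
f_\ell^B(x)=\frac12\sum_Y\delta\big(n\cdot(xp-p+p_Y)\big)\,\langle p|\bar\Psi|Y\rangle\not{n}\,\langle Y|\Psi|p\rangle ,\tag{2.1}
$$

averaged over the proton spin. Terms in which the proton is a spectator have no support at $x>0$. At order $\alpha^2$ the final state therefore consists of hadrons and one antilepton. A single photon, of momentum $k$ with $k^2=-Q^2$, joins the hadrons to the lepton line or to the Wilson line. Summing over the hadrons gives

$$
f_\ell^B(x)=\int\frac{d^Dk}{(2\pi)^D}\,\frac{4\pi e^2}{Q^4}\,W_{\mu\nu}(p,-k)\,T^{\mu\nu}(k,n).\tag{2.2}
$$

Here $W_{\mu\nu}$ is the usual hadronic tensor, elastic term included, and it contains all strong interactions. We define

$$
y=\frac{n\cdot k}{n\cdot p},\qquad \xi=\frac xy,\qquad x_{\rm bj}=\frac{Q^2}{-2p\cdot k}=\frac yz,
$$

$$
w=\xi\bar\xi,\qquad \Delta=m^2+wQ^2,\qquad P=P_{\ell\gamma}(\xi)=1-2w,\qquad Y=zP_{\gamma q}(z)=2\bar z+z^2 .\tag{2.3}
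$$

The variables $x,y,\xi$ are called $x_\ell,x,z_\ell$ in Ref. [5].

The leptonic tensor is conserved and depends on no vectors other than $k$ and $n$. With $e_L=(k+Q^2n/n\cdot k)/Q$ and $g_\perp^{\mu\nu}=g^{\mu\nu}+k^\mu k^\nu/Q^2-e_L^\mu e_L^\nu$, it has the form

$$
T^{\mu\nu}=a\left(-g_\perp^{\mu\nu}\,t_T+e_L^\mu e_L^\nu\,t_L\right).
$$

Appendix A gives

$$
\{t_T,\,t_L\}=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\left(\frac{\mu^2}{\Delta}\right)^{\epsilon}\left\{\frac P\epsilon-\frac{wQ^2}{\Delta},\ \frac{4w^2Q^2}{\Delta}\right\}.\tag{2.4}
$$

The transverse momentum of the photon with respect to $p$ and $n$ satisfies $k_T^2=\bar zQ^2-y^2m_p^2$. We also have

$$
p\cdot e_L=\frac{Q(2-z)}{2y},\qquad -p_\mu g_\perp^{\mu\nu}p_\nu=\frac{k_T^2}{y^2},\qquad g_{\perp\mu}^{\mu}=2-2\epsilon .
$$

In terms of $F_2$ and $F_L=(1+4x_{\rm bj}^2m_p^2/Q^2)F_2-2x_{\rm bj}F_1$, the two projections of $W_{\mu\nu}$ are then

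$$
\begin{aligned}
\Phi_T&\equiv-z^2x_{\rm bj}\,g_\perp^{\mu\nu}W_{\mu\nu}=\Big[Y-\epsilon z^2+(1-2\epsilon)\frac{2y^2m_p^2}{Q^2}\Big]F_2-(1-\epsilon)z^2F_L,\\
\Phi_L&\equiv z^2x_{\rm bj}\,e_L^\mu e_L^\nu W_{\mu\nu}=\Big[2\bar z-\frac{2y^2m_p^2}{Q^2}\Big]F_2+\frac{z^2}2F_L .
\end{aligned}\tag{2.5}
$$

The measure is $d^Dk=(dy/2y)\,dQ^2\,d^{D-2}k_T$, with $dk_T^2=Q^2dz$ at fixed $y$ and $Q^2$. The condition $k_T^2\ge0$ gives $Q^2\ge Q^2_{\min}=y^2m_p^2/\bar z$. Setting $g_1=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, we obtain

$$
xf_\ell^B(x)=a^2g_1\int_x^1d\xi\int_y^1\frac{dz}z\int_{Q^2_{\min}}^\infty\frac{dQ^2}{Q^2}\left(\frac{\mu^2}{k_T^2}\right)^{\epsilon}\big[t_T\Phi_T+t_L\Phi_L\big].\tag{2.6}
$$

The photon operator, built from $n_\alpha F^{\alpha\mu}$, projects $W_{\mu\nu}$ on $-g_\perp^{\mu\nu}$. The same steps give the known result [4]

$$
yf_\gamma^B(y)=a\,g_1\int_y^1\frac{dz}z\int_{Q^2_{\min}}^\infty\frac{dQ^2}{Q^2}\left(\frac{\mu^2}{k_T^2}\right)^{\epsilon}\Phi_T .\tag{2.7}
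$$

### 2.2 The $\overline{\rm MS}$ subtraction

At the lowest order in $\alpha$ for each density, renormalization reads

$$
f_\gamma^B=f_\gamma+\sum_iZ_{\gamma i}\otimes f_i,\qquad
f_\ell^B=f_\ell+\frac a\epsilon\,P_{\ell\gamma}\otimes f_\gamma+\sum_iZ_{\ell i}\otimes f_i .
$$

The $Z$'s are series in $a_s$ that contain only poles in $\epsilon$. The photon counterterm in the second equation has no QCD corrections, since a quark loop would cost a further power of $\alpha$. Eliminating $f_\gamma$, we find

$$
f_\ell=\Big(f_\ell^B-\frac a\epsilon P_{\ell\gamma}\otimes f_\gamma^B\Big)-\sum_iZ_i'\otimes f_i,\qquad
Z_i'=Z_{\ell i}-\frac a\epsilon P_{\ell\gamma}\otimes Z_{\gamma i}.\tag{2.8}
$$

By Eq. (2.7), the bracket is just Eq. (2.6) with $t_T\to t_T-P/\epsilon$. Its integrand is finite as $\epsilon\to0$, so poles can arise only from $Q^2\to\infty$. The remaining counterterm $Z_i'$ again contains only poles, and its simple pole is that of $Z_{\ell i}$.

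### 2.3 Extraction of the lepton PDF

We split the subtracted integral at $Q^2=M^2(z)=e^{t}\mu^2/\bar z$. The parameter $t$ may depend on $z$, and our default is $t=0$.

Below the cut we can set $\epsilon=0$. This gives the physical factorization term

$$
xf_\ell^{\rm PF}=a^2\int_x^1d\xi\int_y^1\frac{dz}z\int_{Q^2_{\min}}^{M^2(z)}\frac{dQ^2}{Q^2}\left\{P\,\Phi_T\log\frac{\mu^2}\Delta+\frac{wQ^2}\Delta\big(4w\Phi_L-\Phi_T\big)\right\}.\tag{2.9}
$$

Using $(z-2)^2=Y+2\bar z$ and $wQ^2/\Delta=1-m^2/\Delta$, one finds that for $t=0$ and fixed $\alpha$ this is the final formula of Ref. [5], including all its mass terms. That formula therefore needs no correction at low $Q^2$, at any order in $\alpha_s$.

Above the cut all masses can be neglected, and factorization applies. By dimensional analysis, the $j$-loop bare coefficient function scales as $(Q^2)^{-j\epsilon}$. Hence, for $c=2,L$,

$$
F_c(x,Q^2)=\sum_{j\ge0}\left(\frac{\mu^2}{Q^2}\right)^{j\epsilon}F_{c,j}(x),\qquad
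F_{c,j}=x\sum_i(a_s^B)^j\,\hat C^{(j)}_{c,i}(\epsilon)\otimes f_i^B .\tag{2.10}
$$

The bare coupling $a_s^B$ and the bare densities $f_i^B$ are to be rewritten in terms of $a_s$ and $f_i(\mu^2)$. Define

$$
b=\log\bar z,\qquad\lambda=\log\frac{\bar z}w,\qquad g_2=e^{2\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)} .
$$

With $\kappa=\bar zQ^2$, the $j$-th term of $f_\ell^B$ is proportional to $(\mu^2/\kappa)^{(j+2)\epsilon}e^{\epsilon(\lambda+jb)}$. The $j$-th term of the subtraction is proportional to $(\mu^2/\kappa)^{(j+1)\epsilon}e^{\epsilon jb}$. Integrating them with $d\kappa/\kappa$ from $e^t\mu^2$ to infinity, for $\epsilon>0$, we find that $F_{c,j}$ is multiplied by

$$
H_{c,j}=\frac1{\epsilon^2}\left[\frac{g_2A_c}{j+2}\,e^{\epsilon(\lambda+jb-(j+2)t)}-\frac{g_1B_c}{j+1}\,e^{\epsilon(jb-(j+1)t)}\right].\tag{2.11}
$$

The polynomials follow from the massless limit of Eqs. (2.4) and (2.5):

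$$
\begin{aligned}
A_2&=(P-\epsilon)(Y-\epsilon z^2)+8\epsilon w\bar z,&\qquad B_2&=P(Y-\epsilon z^2),\\
A_L&=-z^2(P-2\epsilon+\epsilon^2),&B_L&=-(1-\epsilon)z^2P .
\end{aligned}\tag{2.12}
$$

The region above the cut is thus a Laurent series in $\epsilon$ convoluted with the $f_i(\mu^2)$. Since $f_\ell$ is finite for any target, its poles cancel against $Z_i'$. Since $Z_i'$ has no finite part, its $\epsilon^0$ coefficient is left unchanged. We arrive at our main result:

$$
\boxed{\;xf_\ell(x,\mu^2)=xf_\ell^{\rm PF}(x,\mu^2)+a^2\,\mathcal C(x),\qquad
\mathcal C=[\epsilon^0]\sum_{c=2,L}\ \sum_{j\ge0}H_{c,j}\circ F_{c,j}\;}\tag{2.13}
$$

The coefficient is taken at fixed $a_s$ and $f_i(\mu^2)$, and

$$
(h\circ F)(x)=\int_x^1d\xi\int_{x/\xi}^1\frac{dz}z\,h(\xi,z)\,F\Big(\frac x{\xi z}\Big).\tag{2.14}
$$

The order $a_s^r$ of $\mathcal C$ requires only the inclusive coefficient functions with $j\le r$ loops, expanded through $\epsilon^{2+r-j}$. The conversion term is the same for electrons, muons and taus.

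The operation (2.14) factorizes in Mellin space:

$$
\int_0^1dx\,x^{N-2}\,h\circ F=\langle h\rangle_N\int_0^1dx\,x^{N-2}F,\qquad
\langle h\rangle_N=\int_0^1d\xi\,\xi^{N-1}\int_0^1dz\,z^{N-2}h .
$$

The $\langle H_{c,j}\rangle_N$ are ratios of Gamma functions, given in Appendix C.

### 2.4 The NNLO term

At order $a_s^0$ only $F_{2,0}=F_2^{\rm LO}\equiv x\sum_qe_q^2f_q(x,\mu^2)$ contributes. We have

$$
g_1=1-\tfrac12\zeta_2\epsilon^2-\tfrac13\zeta_3\epsilon^3+\dots,\qquad g_2=1-\tfrac23\zeta_3\epsilon^3+\dots
$$

For $t=0$ this gives $\mathcal C=K\circ F_2^{\rm LO}+O(a_s)$, with

$$
\boxed{\;K=PY\Big(\frac{\lambda^2}4+\frac{\zeta_2}2\Big)+\frac\lambda2\big(8w\bar z-Y-Pz^2\big)+\frac{z^2}2\;}\tag{2.15}
$$

Its moments, computed in Appendix C, are

$$
\langle K\rangle_N=h_0S_2(N)-\frac{R(N)}{2(N-1)N^4(N+1)^4(N+2)^3}+\frac1{N(N+1)}-\frac{2N^4+N^3+N^2+8N+4}{N^2(N+1)^3(N+2)^2},\tag{2.16}
$$

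where $S_2(N)=\sum_{k=1}^Nk^{-2}$ and

$$
h_0=\langle PY\rangle_N=\frac{(N^2+N+2)^2}{(N-1)N^2(N+1)^2(N+2)},
$$

$$
R=N^{10}+8N^9+29N^8+49N^7-11N^6-131N^5-161N^4-160N^3-168N^2-80N-16 .
$$

Inverting the Mellin transform, the NNLO correction to $f_\ell$ becomes the single convolution $a^2\,k\otimes\sum_qe_q^2f_q$, with

$$
\begin{aligned}
k(x)={}&(1+x)\Big[\tfrac16\log^3x-4S_{1,2}(\bar x)-2\log x\,\big({\rm Li}_2(\bar x)-\zeta_2\big)\Big]\\
&-\Big(\frac4{3x}+1-x-\frac{4x^2}3\Big)\big({\rm Li}_2(\bar x)-\zeta_2\big)-\Big(\frac{1+x}4+\frac{2x^2}3\Big)\log^2x\\
&+\Big(\frac{10}3+\frac{14x}3+\frac{20x^2}9\Big)\log x+\frac{56}{27x}+\frac{19}6-\frac{11x}6-\frac{92x^2}{27}.
\end{aligned}\tag{2.17}
$$

Here $S_{1,2}$ is the Nielsen polylogarithm.

### 2.5 The N³LO term

Through order $a_s$, the renormalization of the quark densities gives

$$
F_{2,0}=F_2^{\rm LO}+\frac{\dot F}\epsilon,\qquad \dot F=a_s\,x\sum_qe_q^2\big(P_{qq}\otimes f_q+P_{qg}\otimes f_g\big).
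$$

The one-loop terms are

$$
F_{c,1}=a_s\,x\sum_qe_q^2\big(\hat c_{c,q}\otimes f_q+\hat c_{c,g}\otimes f_g\big)\equiv\sum_{k\ge-1}\epsilon^kF_c^{[k]} .\tag{2.18}
$$

The $\hat c$ are given exactly in $\epsilon$ in Eq. (B.2). They imply $F_2^{[-1]}=-\dot F$ and $F_L^{[-1]}=0$. The $F_c^{[0]}$ are the usual $O(\alpha_s)$ corrections to the structure functions.

We write $A_c=u_0+u_1\epsilon+u_2\epsilon^2$ and $B_c=u_0+v_1\epsilon$, with the following coefficients.

| $c$ | $u_0$ | $u_1$ | $u_2$ | $v_1$ |
|---|---|---|---|---|
| $2$ | $PY$ | $8w\bar z-Y-Pz^2$ | $z^2$ | $-Pz^2$ |
| $L$ | $-Pz^2$ | $2z^2$ | $-z^2$ | $Pz^2$ |

Then $H_{c,j}=\sum_k\epsilon^{k-2}h_{c,j}^{(k)}$, where

$$
h^{(k)}_{c,j}=\frac{U_k\big(\lambda+jb-(j+2)t\big)}{j+2}-\frac{V_k\big(jb-(j+1)t\big)}{j+1},\tag{2.19}
$$

and $U_k(s)=[\epsilon^k]\,g_2e^{\epsilon s}A_c$, $V_k(s)=[\epsilon^k]\,g_1e^{\epsilon s}B_c$. Explicitly, $U_0=V_0=u_0$ and

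$$
\begin{aligned}
U_1&=u_0s+u_1,&\quad V_1&=u_0s+v_1,\\
U_2&=\tfrac12u_0s^2+u_1s+u_2,&V_2&=\tfrac12u_0(s^2-\zeta_2)+v_1s,\\
U_3&=\tfrac16u_0(s^3-4\zeta_3)+\tfrac12u_1s^2+u_2s,&V_3&=\tfrac16u_0(s^3-3\zeta_2s-2\zeta_3)+\tfrac12v_1(s^2-\zeta_2).
\end{aligned}
$$

Collecting the $\epsilon^0$ terms in Eq. (2.13), we get

$$
\boxed{\;\mathcal C=h^{(2)}_{2,0}\circ F_2^{\rm LO}+\big(h^{(3)}_{2,0}-h^{(3)}_{2,1}\big)\circ\dot F+\sum_{c=2,L}\sum_{k=0}^2h^{(2-k)}_{c,1}\circ F_c^{[k]}+O(a_s^2)\;}\tag{2.20}
$$

For $t=0$ one has $h^{(2)}_{2,0}=K$. All kernels are elementary, and the gluon density enters the conversion term for the first time at this order. To profit from either Eq. (2.15) or Eq. (2.20), the structure functions in Eq. (2.9) must of course be supplied with matching accuracy.

### 2.6 Higher-order electromagnetic terms

It remains to include the $\alpha^3L^2$ and $\alpha^4L^4$ terms. We use the evolution equations, as Ref. [5] did for the $\alpha^3L^3$ term.

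Let $\tilde f_\ell$ be the right-hand side of Eq. (2.13), divided by $x$, for $t=0$ and with three changes:

- In Eq. (2.9), $\alpha^2$ is replaced under the integral by $\alpha_{\rm ph}^2(-Q^2)$, the effective charge that includes the full vacuum polarization.
- The structure functions there are the one-photon-irreducible ones, with their QED corrections.
- The conversion term is evaluated with $\alpha(\mu^2)$.

Ref. [4] shows that, to all orders in QED and QCD,

$$
yf_\gamma=\frac1{2\pi\alpha(\mu^2)}\int_y^1\frac{dz}z\int_{Q_{\min}^2}^{\mu^2/\bar z}\frac{dQ^2}{Q^2}\,\alpha_{\rm ph}^2(-Q^2)\,\Phi_T+yf_\gamma^{\rm con}.
$$

Here $f_\gamma^{\rm con}$ is a perturbative series starting at $O(\alpha)$, convoluted with the PDFs at the scale $\mu$.

Now differentiate $\tilde f_\ell$ with respect to $\log\mu^2$. The explicit logarithm in Eq. (2.9) gives $aP_{\ell\gamma}\otimes(f_\gamma-f_\gamma^{\rm con})$. All other terms involve only $Q^2\sim\mu^2$. Thus

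$$
\frac{d\tilde f_\ell}{d\log\mu^2}=aP_{\ell\gamma}\otimes f_\gamma+\sum_{p}X_p\otimes f_p ,
$$

where $p$ runs over all partons and the $X_p$ contain no large logarithms.

For coloured partons $X_i=P_{\ell i}+O(\alpha^3)$, because Eq. (2.13) is the $\overline{\rm MS}$ density at order $\alpha^2$. For the photon $X_\gamma=O(\alpha^3)$, since photons enter the structure functions and the quark evolution at order $\alpha$. For leptons $X_p=O(\alpha^2)$. Subtracting this equation from the full evolution equation, we find that $\delta=f_\ell-\tilde f_\ell$ obeys

$$
\frac{d\delta}{d\log\mu^2}=aP_{\ell\ell}\otimes(\tilde f_\ell+\delta)+a^2P^{(2)}_{\ell\gamma}\otimes f_\gamma+O(\alpha^3,\alpha^4L^2).\tag{2.21}
$$

Here $P_{\ell\ell}=[(1+x^2)/\bar x]_+$, and $P^{(2)}_{\ell\gamma}$ is the two-loop QED kernel of Ref. [12].

For this argument we regard $\tilde f_\ell$ as including its $O(\alpha^2)$ power corrections and the full series for $\mathcal C$. At a fixed scale $\mu_0$ of a few GeV, $\delta$ is then $O(\alpha^3)$ with no factor of $L$. Removing the power corrections and the $O(a_s^2)$ part of $\mathcal C$ from the right-hand side of Eq. (2.21) also changes $\delta$ by $O(\alpha^3)$, because their integrals over $\log\mu^2$ converge.

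We may therefore solve Eq. (2.21) with $\delta(\mu_0)=0$. The electromagnetic terms missing from $\tilde f_\ell+\delta$ are of order $\alpha^3L$, $\alpha^4L^3$ and beyond, so the result is complete at NNLO.

## 3 Validation

### 3.1 The heavy-lepton limit

For $\Lambda,m_p\ll m\ll\mu$, the lepton density must reproduce the matching condition for a heavy quark, up to colour factors. This tests the finite part of Eq. (2.15).

Set $l=\log(\mu^2/m^2)$ and $u=wQ^2/m^2$, so that $\log(\mu^2/\Delta)=l-\log(1+u)$. The first term gives $a\,l\,P_{\ell\gamma}\otimes(f_\gamma-f_\gamma^{\rm con})$. The rest of Eq. (2.9) is dominated by $Q^2\gtrsim m^2$, where $F_2=F_2^{\rm LO}$ at order $a_s^0$. Integrating it up to $\log u=l-\lambda$, we find

$$
a^2\Big\{-PY\Big[\tfrac12(l-\lambda)^2+\zeta_2\Big]+(8w\bar z-Y)(l-\lambda)\Big\}\circ F_2^{\rm LO}.
$$

After adding $K$, the term independent of $l$ is

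$$
J=-PY\Big(\frac{\lambda^2}4+\frac{\zeta_2}2\Big)-\frac\lambda2\big(8w\bar z-Y+Pz^2\big)+\frac{z^2}2=-K+z^2(1-\lambda P).\tag{3.1}
$$

To compare with QCD we multiply by $C_FT_F$ for colour, by 2 to sum quark and antiquark, and by 4 to pass to an expansion in $\alpha_s/4\pi$. Appendix C gives

$$
8C_FT_F\langle J\rangle_N=C_FT_F\left[-8h_0S_2(N)+\frac{4R(N)}{(N-1)N^4(N+1)^4(N+2)^3}\right].\tag{3.2}
$$

This is, for all $N$, the two-loop pure-singlet matrix element $A_{Qq}^{{\rm PS},(2)}$ at $\mu=m$ [13, 14].

### 3.2 Verifying the Altarelli-Parisi evolution

In the $\overline{\rm MS}$ scheme a splitting function equals the residue of the simple pole of $Z$, times the number of couplings. From Eq. (2.8), at order $a^2a_s^r$,

$$
x\sum_iP_{\ell i}\otimes f_i=(r+2)\,a^2\,[\epsilon^{-1}]\sum_{c,j}H_{c,j}\circ F_{c,j}.\tag{3.3}
$$

For $r=0$ the kernel is $2h^{(1)}_{2,0}=PY\lambda+8w\bar z-Y+Pz^2$. This is the integrand that Ref. [5] identified with the two-loop $P_{\ell q}$. Its second moment is $10/27$.

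For $r=1$, the coefficient of $a_se_q^2f_i$ in the sum, with $i=q,g$, has moments

$$
\Sigma_i=\frac1\epsilon\langle H_{2,0}\rangle_NP_{qi}(N)+\sum_c\langle H_{c,1}\rangle_N\,\hat c_{c,i}(N).
$$

The series of Appendix C give, at $N=2$ and $t=0$,

$$
\begin{aligned}
\frac{\Sigma_q}{C_F}&=\frac{16}{81\epsilon^3}-\frac2{81\epsilon^2}-\frac{947}{2916\,\epsilon}-\frac{6677}{5832}+\frac{32}{81}\zeta_3+O(\epsilon),\\
\frac{\Sigma_g}{T_F}&=-\frac4{81\epsilon^3}+\frac5{162\epsilon^2}+\frac{307}{5832\,\epsilon}+\frac{785}{3888}-\frac8{81}\zeta_3+O(\epsilon).
\end{aligned}\tag{3.4}
$$

The renormalization group requires the two highest poles of $Z_i'$ to be

$$
-\frac{P_{\ell\gamma}P_{\gamma q}P_{qi}}{3\epsilon^3}+\frac{P_{\ell q}P_{qi}-P_{\ell\gamma}P^{(2)}_{\gamma i}}{6\epsilon^2},
$$

where $P^{(2)}_{\gamma i}$ are the $O(\alpha\alpha_s)$ kernels [15]. Per quark or antiquark of unit charge, the second moments are

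$$
P_{\ell\gamma}=\tfrac13,\quad P_{\gamma q}=\tfrac43,\quad P_{qq}=-\tfrac43C_F,\quad P_{qg}=\tfrac13T_F,\quad P^{(2)}_{\gamma q}=-\tfrac{28}{27}C_F,\quad P^{(2)}_{\gamma g}=-\tfrac5{27}T_F .
$$

These reproduce all four higher poles in Eq. (3.4).

The simple pole in the gluon channel is a three-loop test. The graphs for $g\to q\to\gamma\to\ell$ are those of the pure-singlet photon-quark splitting $\gamma\to q\to g\to q'$, with photons and gluons interchanged. The coefficient of $(\alpha/4\pi)(\alpha_s/4\pi)^2$ in the latter is [16]

$$
\begin{aligned}
\frac{P^{(2)}_{{\rm ps}\gamma}}{\delta_sC_Fn_f}={}&\frac{2464}{81x}-432-72x+\frac{38360}{81}x^2-\Big(344+368x+\frac{3584}{27}x^2\Big)\log x\\
&-\Big(144+104x+\frac{224}9x^2\Big)\log^2x-\Big(16-16x-\frac{128}9x^2\Big)\log^3x-\frac83(1-2x)\log^4x ,
\end{aligned}\tag{3.5}
$$

where $\delta_s$ is three times the sum of the squared charges of the quark flavours.

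Passing from our kernel to this one gives a factor 2 for the sum over $q$ and $\bar q$, a factor $2T_F=1$ for the final splitting, and a factor 8 for the couplings. With the factor $r+2=3$, the moments of Eq. (3.5) must therefore equal $48\,[\epsilon^{-1}]\Sigma_g/T_F$.

- At $N=2$ we predict $48\cdot307/5832=614/243$. Direct integration of Eq. (3.5) gives $614/243$.
- For the residue at $N=1$ we predict $48\cdot154/243=2464/81$ (Appendix C). This is the coefficient of $1/x$ in Eq. (3.5).

We know of no independent result for the finite parts in Eq. (3.4). They come from expanding the same Gamma functions to one more order in $\epsilon$.

## 4 Theoretical error due to missing higher-order effects

The size of the NNLO term can be gauged without any PDF input. For a scale-independent $F_2$, the leading term of the density has kernel $h_0L^2/2$. The NNLO term adds to $L^2/2$ the number

$$
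\frac{\langle K\rangle_N}{h_0}=\frac{14}9\ \ (N\to1),\qquad\frac{17}{12}\ \ (N=2),\qquad\zeta_2+\frac12\ \ (N\to\infty).
$$

It is thus not enhanced at either small or large $x$.

Let $\langle x\rangle_i$ denote momentum fractions. By Eq. (3.4), the conversion term shifts the lepton momentum fraction by

$$
a^2\sum_qe_q^2\left\{\Big[\frac{17}{27}+a_sC_F\Big(\frac{32}{81}\zeta_3-\frac{6677}{5832}\Big)\Big]\langle x\rangle_q+a_sT_F\Big(\frac{785}{3888}-\frac8{81}\zeta_3\Big)\langle x\rangle_g\right\}.\tag{4.1}
$$

The curly bracket is approximately $(0.630-0.893\,a_s)\langle x\rangle_q+0.042\,a_s\langle x\rangle_g$. For $\alpha_s=0.118$, the N³LO term changes the quark coefficient by less than 3%.

Ref. [5] estimated missing orders by varying $M^2(z)$ in Eq. (2.9) and taking the largest deviation. At order $\alpha^2$, such a variation changes the kernel by

$$
t\,(PY\lambda+8w\bar z-Y)-\tfrac12PY\,t^2 .
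$$

Let $t_0=\log(\mu_M^2/\mu^2)$. The second moment of this change is

$$
\frac{7}{27}t_0-\frac29t_0^2\quad\text{for }M^2=\frac{\mu_M^2}{\bar z},\qquad
-\frac{11}{162}+\frac{17}{27}t_0-\frac29t_0^2\quad\text{for }M^2=\mu_M^2 .
$$

The five variations used in Ref. [5] then give the following values.

| $M^2(z)$ | $\mu^2/(4\bar z)$ | $4\mu^2/\bar z$ | $\mu^2/4$ | $\mu^2$ | $4\mu^2$ |
|---|---|---|---|---|---|
| shift | $-0.79$ | $-0.07$ | $-1.37$ | $-0.07$ | $+0.38$ |

The true correction, $+0.63$, lies above all five, but within the symmetrized band $\pm1.37$ adopted there.

Eq. (2.13) does not depend on $t$, since the cut only divides one integral into two. When $\mathcal C$ is truncated as in Eq. (2.20), the residual dependence on $t$ is of order $\alpha^2\alpha_s^2$, against $\alpha^2$ at NLO. It can be used, through Eq. (2.19), to estimate the remaining QCD error.

## 5 Conclusions

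We have expressed the $O(\alpha^2)$ lepton density, to all orders in QCD, as the integral of Ref. [5] plus a conversion term fixed by inclusive coefficient functions. We have evaluated this term for two orders beyond the previous accuracy. No experimental input is needed beyond that already used at NLO, and the NNLO correction costs a single convolution with the kernel (2.17). Together with Eq. (2.21), it gives the lepton PDF at NNLO also when $\alpha$ is counted as $\alpha_s^2$.

At N³LO our result covers the QCD correction only. The terms $\alpha^3L$ and $\alpha^4L^3$, which are of the same order in that counting, have not been computed. The former include a lepton-antilepton asymmetry. We have also not produced a numerical PDF set, and the uncertainties of the low-$Q^2$ data are unaffected by our calculation.

## A The leptonic tensor

Let $\bar k$ be the antilepton momentum and $r=k-\bar k$. The sum of the lepton-line and Wilson-line attachments is

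$$
V^\mu=\left[\frac{(\not{r}+m)\gamma^\mu}{r^2-m^2}-\frac{n^\mu}{n\cdot k}\right]v(\bar k),\qquad k_\mu V^\mu=0,
$$

and

$$
T^{\mu\nu}=\frac{e^2}2\int\frac{d^{D-1}\bar k}{(2\pi)^{D-1}2\bar k^0}\,\delta\big(n\cdot(xp-r)\big)\sum_{\rm spins}\bar V^\nu\not{n}\,V^\mu .
$$

We call $l_T$ the component of $\bar k$ transverse to $k$ and $n$. Then $r^2-m^2=-(l_T^2+\Delta)/\bar\xi$.

By current conservation, $e_L$ can be replaced by $Qn/n\cdot k$. The Wilson line then drops out for both polarizations. We use

$$
(\not{r}+m)\not{n}(\not{r}+m)=2\,n\cdot r\,(\not{r}+m)-(r^2-m^2)\not{n},\qquad 2(r\cdot\bar k+m^2)=-Q^2-(r^2-m^2),
$$

and average over the $2-2\epsilon$ transverse polarizations. The spin sums become $4\bar\xi\,(n\cdot k)\,\mathcal N_{T,L}/(l_T^2+\Delta)^2$, with

$$
\mathcal N_T=\Big(1-\frac{2w}{1-\epsilon}\Big)l_T^2+m^2,\qquad\mathcal N_L=4w^2Q^2 .
$$

These are the familiar squared light-cone wave functions of a virtual photon [17], continued to $D$ dimensions. Hence

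$$
t_{T,L}=g_1\int_0^\infty dl_T^2\left(\frac{\mu^2}{l_T^2}\right)^\epsilon\frac{\mathcal N_{T,L}}{(l_T^2+\Delta)^2},
$$

which evaluates to Eq. (2.4).

## B One-loop coefficient functions in $D$ dimensions

The real-emission matrix elements are those of Ref. [18]. We average over $2-2\epsilon$ gluon polarizations, and normalize the gluon terms per quark or antiquark.

Let $\hat c_\Sigma$ be the coefficient function of $-g^{\mu\nu}W_{\mu\nu}/(1-\epsilon)$, so that $\hat c_2=\hat c_\Sigma+\frac{3-2\epsilon}{2-2\epsilon}\hat c_L$. For $x<1$,

$$
\hat c=g_1\Big(\frac x{\bar x}\Big)^\epsilon\int_0^1dv\,(v\bar v)^{-\epsilon}\,\sigma ,
$$

$$
\begin{aligned}
\sigma_{\Sigma,q}&=C_F\Big[(1-\epsilon)\Big(\frac{\bar x}{\bar v}+\frac{\bar v}{\bar x}\Big)+\frac{2xv}{\bar x\bar v}+2\epsilon\Big],&\quad\sigma_{L,q}&=4C_F(1-\epsilon)xv,\\
\sigma_{\Sigma,g}&=\frac{T_F}{2(1-\epsilon)}\Big[\frac{1-\epsilon-2x\bar x}{v\bar v}-2\Big],&\sigma_{L,g}&=\frac{4T_Fx\bar x}{1-\epsilon}.
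\end{aligned}\tag{B.1}
$$

Integrating gives $\hat c=c_\Gamma(x/\bar x)^\epsilon\,r$, where $c_\Gamma=e^{\epsilon\gamma_E}\Gamma(1-\epsilon)/\Gamma(1-2\epsilon)$ and

$$
\begin{aligned}
r_{2,q}&=C_F\Big[-\frac{1+x^2}{\epsilon\bar x}+\frac1{4\bar x}+\frac1{1-2\epsilon}\Big(3+2x-\frac7{4\bar x}\Big)\Big],\\
r_{2,g}&=T_F\Big[-\frac{1-2x\bar x}\epsilon-\frac1{(1-\epsilon)(1-2\epsilon)}+\frac{2x\bar x\,(4-5\epsilon+2\epsilon^2)}{(1-\epsilon)^2(1-2\epsilon)}\Big],\\
r_{L,q}&=C_F\frac{2x(1-\epsilon)}{1-2\epsilon},\qquad r_{L,g}=T_F\frac{4x\bar x}{(1-\epsilon)(1-2\epsilon)} .
\end{aligned}\tag{B.2}
$$

The integral over $x$ of the real part of $\hat c_{2,q}$ is

$$
C_F\,r_\Gamma\,\frac{2-\epsilon+2\epsilon^2}{\epsilon^2(1-2\epsilon)},\qquad
r_\Gamma=c_\Gamma\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)=1-\tfrac12\zeta_2\epsilon^2-\tfrac73\zeta_3\epsilon^3+\dots
$$

This is minus the virtual correction, exactly in $\epsilon$, as the Adler sum rule demands. The complete $\hat c_{2,q}$ is therefore obtained by applying the plus prescription to the whole function. The expansion in $\epsilon$ can be done under that prescription.

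## C Mellin moments

We set $t=0$. All moments of Eq. (2.11) follow from

$$
\langle w^{-\eta}\bar z^{\sigma}\rangle_N=\frac{\Gamma(N-\eta)\Gamma(1-\eta)}{\Gamma(N+1-2\eta)}\,\frac{\Gamma(N-1)\Gamma(1+\sigma)}{\Gamma(N+\sigma)} .\tag{C.1}
$$

An extra factor $w$, $\bar z$ or $z^2$ multiplies this respectively by

$$
\frac{(N-\eta)(1-\eta)}{(N+1-2\eta)(N+2-2\eta)},\qquad\frac{1+\sigma}{N+\sigma},\qquad\frac{N(N-1)}{(N+\sigma)(N+1+\sigma)} .
$$

The $A_c$ terms have $(\eta,\sigma)=(\epsilon,(j+1)\epsilon)$, and the $B_c$ terms have $(\eta,\sigma)=(0,j\epsilon)$.

**The NNLO kernel.** From Eq. (3.1), $\langle J\rangle_N=-\frac12[\epsilon^2]G-\frac12\zeta_2h_0$, where

$$
G=\big\langle e^{\epsilon\lambda}\big[(P-\epsilon)(Y+\epsilon z^2)+8\epsilon w\bar z\big]\big\rangle_N .
$$

With $s=N^2+N+2$, Eq. (C.1) gives

$$
G=E\,(1-\epsilon^2)\,\frac{[s-4\epsilon(N+1)+4\epsilon^2](s+2\epsilon)+8\epsilon(N-\epsilon)(N+1+\epsilon)}{(N-1)(N-2\epsilon)(N+1-2\epsilon)(N+2-2\epsilon)(N+\epsilon)(N+1+\epsilon)},
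$$

$$
E=\frac{\Gamma(N-\epsilon)\Gamma(N)\Gamma(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(N-2\epsilon)\Gamma(N+\epsilon)}=1+\epsilon^2\big[2S_2(N-1)-\zeta_2\big]+\dots
$$

Define

$$
d_1=\frac1N+\frac1{N+1}+\frac2{N+2},\qquad d_2=\frac5{N^2}+\frac5{(N+1)^2}+\frac4{(N+2)^2}.
$$

Expanding in $\epsilon$, we find

$$
\langle J\rangle_N=-h_0S_2(N)-\frac{h_0}{2s^2}\Big[s^2\Big(\frac{d_1^2+d_2}2-\frac2{N^2}-1\Big)+\big((6-4N)s-16\big)d_1+4s-8N-16\Big].
$$

The square bracket equals $-R/[N(N+1)(N+2)]^2$, which proves Eq. (3.2). In the same way,

$$
\langle z^2\rangle_N=\frac1{N(N+1)},\qquad\langle\lambda Pz^2\rangle_N=\frac{s\,d_1-2(N+2)}{N(N+1)^2(N+2)} .
$$

Eq. (2.16) then follows from $K=-J+z^2(1-\lambda P)$. Eq. (2.17) follows by partial fractions, using

$$
\int_0^1dx\,x^{N-1}\big[{\rm Li}_2(\bar x)-\zeta_2\big]=-\frac{S_2(N)}N,
$$

$$
\int_0^1dx\,x^{N-1}\big[2S_{1,2}(\bar x)+\log x\,({\rm Li}_2(\bar x)-\zeta_2)\big]=\frac{S_2(N)}{N^2}.
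$$

**The second moment.** We write

$$
\epsilon^2\langle H_{c,j}\rangle_2=\frac{g_3\,\mathsf a_{c,j}}{j+2}-\frac{g_1\,\mathsf b_{c,j}}{j+1},\qquad
g_3=g_2\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}=1-\zeta_2\epsilon^2-\tfrac83\zeta_3\epsilon^3+\dots
$$

Let $\sigma=(j+1)\epsilon$, $\tau=j\epsilon$, and

$$
\rho=\frac{1-\epsilon}{(1-2\epsilon)(3-2\epsilon)},\qquad \phi(\sigma)=\frac2{(1+\sigma)(2+\sigma)(3+\sigma)} .
$$

Then

$$
\begin{aligned}
\mathsf a_{2,j}&=\rho\,\phi(\sigma)\big[(1+\sigma)(3+\sigma)+(1-\epsilon)^2\big],&\quad\mathsf a_{L,j}&=-\tfrac12(1-2\epsilon)(2-\epsilon)\rho\,\phi(\sigma),\\
\mathsf b_{2,j}&=\tfrac13\phi(\tau)\big[(1+\tau)(3+\tau)+1-\epsilon\big],&\mathsf b_{L,j}&=-\tfrac13(1-\epsilon)\phi(\tau).
\end{aligned}
$$

The table lists the expansion coefficients needed for Eq. (3.4), together with those of the second moments of Eq. (B.2). Blank entries are not needed.

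| | $\epsilon^0$ | $\epsilon^1$ | $\epsilon^2$ | $\epsilon^3$ |
|---|---|---|---|---|
| $\mathsf a_{2,0}$ | $4/9$ | $4/27$ | $34/27$ | $299/243$ |
| $\mathsf b_{2,0}$ | $4/9$ | $-1/9$ | $0$ | $0$ |
| $\mathsf a_{2,1}$ | $4/9$ | $-2/9$ | $169/81$ | $-134/81$ |
| $\mathsf b_{2,1}$ | $4/9$ | $-13/27$ | $89/162$ | $-583/972$ |
| $\mathsf a_{L,1}$ | $-1/9$ | $1/2$ | $-112/81$ | |
| $\mathsf b_{L,1}$ | $-1/9$ | $17/54$ | $-151/324$ | |
| $\epsilon\,\hat c_{2,q}/(C_Fr_\Gamma)$ | $4/3$ | $1/6$ | $3/2$ | $3$ |
| $\epsilon\,\hat c_{L,q}/(C_Fr_\Gamma)$ | $0$ | $2/3$ | $5/3$ | $8/3$ |
| $\epsilon\,\hat c_{2,g}/(T_Fr_\Gamma)$ | $-1/3$ | $-1/4$ | $0$ | $-1/2$ |
| $\epsilon\,\hat c_{L,g}/(T_Fr_\Gamma)$ | $0$ | $1/3$ | $7/6$ | $5/2$ |

All $\zeta_2$ terms cancel in the sums $\Sigma_q$ and $\Sigma_g$.

**The residue at $N=1$.** Only $H_{2,j}$ has a pole there. The residue of $\epsilon^2\langle H_{2,j}\rangle_N$ is

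$$
\frac{4g_3\rho}{j+2}-\frac{4g_1}{3(j+1)} .
$$

The first moments of the gluon functions are $P_{qg}=\frac23T_F$ and $\hat c_{2,g}=T_Fr_\Gamma\big(-\frac2{3\epsilon}+\frac13+\frac\epsilon3+\dots\big)$. The $\zeta_2$ terms cancel again, and the residue of $[\epsilon^{-1}]\Sigma_g/T_F$ is

$$
\frac23\cdot\frac{56}{27}-\frac23\cdot\frac{112}{81}+\frac13\cdot\frac{20}{27}-\frac13\cdot\frac29=\frac{154}{243}.
$$
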